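\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bu}{\mathbf u}
\newcommand{\bh}{\mathbf h}
\newcommand{\bH}{\mathbf H}
\newcommand{\bw}{\mathbf w}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dt}{\,\mathrm dt}

\begin{document}

\title[A short proof for the full compressible non-resistive MHD system]
{A short proof of global well-posedness for the 2D full compressible viscous
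non-resistive magnetohydrodynamic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiao, Sun, Wu and Xu proved that the full compressible viscous MHD system without
resistivity on $\mathbb T^2$ is globally well-posed near a constant state with
magnetic field $\be_2$. For $N\geq5$ they obtained a uniform $H^N$ bound and a
family of algebraic decay rates. We give a short proof of their theorem. Taking
one material derivative turns the momentum and temperature equations into a
strongly damped wave system whose linear part contains neither the density nor the
magnetic field. The two usual multipliers for such a system give a single
differential inequality, which holds in the same form at every order, the highest
included. The decay of the density and of the magnetic field is then read off from
the momentum equation at fixed time. The argument also covers $N=4$ and reaches the
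endpoint of the family of decay rates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
A viscous, heat-conducting perfect gas with infinite electrical conductivity,
moving in $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, is described by
\begin{equation}\label{mhd}
\left\{
\begin{aligned}
&\partial_t\rho+\dv(\rho\bu)=0,\\
&\partial_t(\rho\bu)+\dv(\rho\bu\otimes\bu)-L\bu
  +\nabla\big(P+\tfrac12|\bH|^2\big)=\bH\cdot\nabla\bH,\\
&c_\nu\big(\partial_t(\rho\Theta)+\dv(\rho\Theta\bu)\big)+P\dv\bu
  -\kappa\Delta\Theta=\mathcal Q(\bu),\\
&\partial_t\bH+\bu\cdot\nabla\bH=\bH\cdot\nabla\bu-\bH\dv\bu,\qquad \dv\bH=0 .
\end{aligned}
\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $\bu$, the temperature $\Theta$
and the magnetic field $\bH$. We have written
\[
P=R\rho\Theta,\qquad L=\mu\Delta+(\mu+\lambda)\nabla\dv,\qquad
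\mathcal Q(\bu)=\frac\mu2|\nabla\bu+(\nabla\bu)^T|^2+\lambda(\dv\bu)^2,
\]
with constants $R,c_\nu,\kappa,\mu>0$ and $\mu+\lambda\geq0$. We study solutions
close to $(\rho,\bu,\Theta,\bH)=(1,\mathbf 0,1,\be_2)$, where $\be_2=(0,1)$.

\smallskip
\noindent\textbf{Known results.}
For the isentropic system, global small solutions near a constant magnetic field
were constructed by Wu and Wu \cite{Wu-Wu} in $\mathbb R^2$, by Tan and Wang
\cite{Tan-Wang} in a three-dimensional layer, and by Wu and Zhu \cite{Wu-Zhu} in
$\mathbb T^2$. The last work takes data in $H^N$ with $N\geq10$ and allows the
$H^N$ norm to grow slowly. Zhu \cite{Zhu} has since obtained a uniform bound in
$\mathbb R^2$ for data that are small in $H^3$ only. In $\mathbb T^3$, Wu and Zhai
\cite{Wu-Zhai} treated Diophantine background fields, and Li, Li, Wu and Xu
\cite{LLWX} treated the field $\be_3$ for symmetric data.

For the full system, Li \cite{Li} considered a layer, and Li, Xu and Zhai
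\cite{LXZ} considered $\mathbb T^3$ with a Diophantine field. The problem
\eqref{mhd} near $\be_2$ was solved by Qiao, Sun, Wu and Xu \cite{QSWX}. Their
theorem is the subject of this paper.

\smallskip
\noindent\textbf{Motivation.}
The proofs in \cite{Wu-Zhu,QSWX} follow the decaying quantities through separate
evolution equations. At each order, \cite{QSWX} combines six differential
inequalities: an energy estimate for the $x_2$-derivative of the solution, one for
an acoustic subsystem, one for the velocity, and three estimates of cross terms.
Since $\partial_2$ does not commute with the transport, two integrals remain that
cannot be absorbed at the highest order, and a preliminary decay estimate is needed
to handle them. Our purpose is to show that these steps can be avoided by
differentiating along particle paths instead of in $x_2$.

\smallskip
\noindent\textbf{Main contributions.}
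\begin{itemize}
\item[(1)] All the decay comes from one inequality for the velocity and the
temperature (Lemma \ref{lem:wave}). It has no exceptional terms at the highest
order.
\item[(2)] The hidden dissipation of the density, the magnetic field and the total
pressure is an elliptic estimate at fixed time (Lemma \ref{lem:elliptic}). No cross
terms are needed for these quantities.
\item[(3)] The same argument lowers the regularity to $N\geq4$ and gives the
endpoint decay rate.
\end{itemize}
Apart from the classical local theory, we use only standard Sobolev inequalities.
The origins of the ideas are recorded in Subsection \ref{sec:scheme}.

\subsection{Notations}
We write $\int f$ for $\int_{\mathbb T^2}f\,\mathrm dx$, and
\[
\langle f,g\rangle_m=\sum_{|\alpha|\leq m}\int\partial^\alpha f\cdot\partial^\alpha g,
\qquad \|f\|_m^2=\langle f,f\rangle_m,\qquad \|f,g\|_m^2=\|f\|_m^2+\|g\|_m^2 .
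\]
The constants $c,C>0$, and those implicit in $\lesssim$, $\approx$ and $O(\cdot)$,
depend only on the Sobolev indices and on $\mu,\lambda,\kappa,c_\nu,R$. Brackets
$[\cdot,\cdot]$ denote commutators, $v_1,v_2$ are the components of a vector $\bv$,
and $\nabla^\perp=(\partial_2,-\partial_1)$. The material derivative, the divergence
of the velocity and the total pressure are
\[
\dot f=D_tf=\partial_tf+\bu\cdot\nabla f,\qquad d=\dv\bu,\qquad
q=P+\tfrac12|\bH|^2 .
\]

\subsection{Main results}
Set $(a,\theta,\bh)=(\rho-1,\Theta-1,\bH-\be_2)$ and $U=(a,\bu,\theta,\bh)$. With
$S=\mathcal Q(\bu)-(P-R)d$, the system \eqref{mhd} becomes
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\dot a+\rho d=0,\\
&\rho\dot\bu-L\bu+\nabla q=\bH\cdot\nabla\bh,\\
&c_\nu\rho\dot\theta-\kappa\Delta\theta+Rd=S,\\
&\dot\bh+\bH d=\bH\cdot\nabla\bu,\qquad \dv\bh=0 .
\end{aligned}
\right.
\end{equation}
As in \cite{QSWX}, let
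\begin{equation}\label{Phi}
\Phi=R(1+\theta)\nabla a+\nabla h_2+\tfrac12\nabla|\bh|^2=\nabla q-R\rho\nabla\theta .
\end{equation}

\begin{theorem}\label{thm}
Let $N\geq4$ be an integer. There is $\epsilon_0>0$, depending only on
$N,\mu,\lambda,\kappa,c_\nu,R$, with the following property. If
$U_0=(a_0,\bu_0,\theta_0,\bh_0)\in H^N(\mathbb T^2)$ satisfies
\begin{equation}\label{data}
\dv\bh_0=0,\qquad \int(\bh_0)_1=0,\qquad \|U_0\|_N\leq\epsilon\leq\epsilon_0,
\end{equation}
then \eqref{sys} has a unique solution $U\in C([0,\infty);H^N(\mathbb T^2))$ with
$U(0)=U_0$. It obeys
\begin{equation}\label{bound}
\sup_{t\geq0}\|U\|_N\lesssim\epsilon
\end{equation}
and, for all $s\in(0,1]$ and $l=0,1,\dots,N-3$,
\begin{equation}\label{decay}
\begin{aligned}
&\sup_{t\geq0}\,(1+t)^{s+l}
 \|\partial_2a,\partial_2\bu,\nabla\theta,\partial_2\bh,\dv\bu,\Phi\|_{N-l-1}^2\\
&\quad+\int_0^\infty(1+t)^{s+l}\Big(\|\partial_2\bu,\dv\bu,\nabla\theta\|_{N-l}^2
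 +\|\nabla\bu,\Phi\|_{N-l-1}^2\\
&\hspace{6cm}+\|\partial_2^2a,\partial_2^2\bh\|_{N-l-2}^2\Big)\dt\lesssim\epsilon^2 .
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{QSWX} is the case $N\geq5$, $s\in(0,1)$. Its further
hypothesis $|a_0|,|\theta_0|\leq\frac12$ follows from the smallness of
$\epsilon_0$. It suffices to prove \eqref{decay} for $s=1$.
\end{remark}

\subsection{The stabilizing mechanism at the linear level}
The linearized continuity and induction equations are $\partial_ta=-d$ and
$\partial_t\bh=\nabla^\perp u_1$. One time derivative therefore removes $a$ and
$\bh$ from the other two linearized equations:
\begin{equation}\label{linear}
\bu_{tt}=L\bu_t+\cA\bu-R\nabla\theta_t,\qquad
c_\nu\theta_{tt}=\kappa\Delta\theta_t-R\dv\bu_t,
\end{equation}
where
\begin{equation}\label{A}
\cA\bu=R\nabla d+\nabla\partial_1u_1+\partial_2\nabla^\perp u_1
      =R\nabla d+(\Delta u_1,0).
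\end{equation}
This is a strongly damped wave system. Testing with $(\bu_t,\theta_t)$ gives
dissipation for $\nabla\bu_t$ and $\nabla\theta_t$. Testing the first equation with
$-\Delta\bu$ gives dissipation for $\nabla d$ and $\Delta u_1$, and hence also for
\begin{equation}\label{d2u}
\partial_2\bu=(\partial_2u_1,\ d-\partial_1u_1).
\end{equation}
The other unknowns are recovered from the linearized momentum equation
$\nabla q-\partial_2\bh=L\bu-\bu_t$. Its left side is a Helmholtz decomposition, so
the right side controls $\nabla q$ and $\partial_2\bh$ separately.

\subsection{Difficulties and scheme of the proof}\label{sec:scheme}
The functions $a$ and $h_2$ need not decay, and they have no more regularity than
the data. An ordinary time derivative would produce $\bu\cdot\nabla a$ and
$\bu\cdot\nabla\bh$, which lose a derivative. We use $D_t$ instead, and work with
\begin{equation}\label{ED}
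E_m=\|\dot\bu,\dot\theta\|_m^2+\|\nabla\bu\|_{m+1}^2,\qquad
\cD_m=\|\dot\bu,\dot\theta,d,\nabla u_1\|_{m+1}^2 .
\end{equation}
These control all the norms in \eqref{decay}. For $\|U\|_N\leq\delta\ll1$ and
$2\leq m\leq N-1$, we show in Section \ref{sec:apriori} that
\begin{gather*}
E_{m-1}\lesssim\cD_m,\qquad \ddt F_m+c\cD_m\lesssim E_m^2
\quad\text{for some }F_m\approx E_m,\\
\ddt\cE+c\|\nabla\bu,\nabla\theta\|_N^2\lesssim\delta E_{N-1}+\delta^2\cD_{N-2}^{1/2},
\end{gather*}
where $\cE$ is the usual energy of order $N$. The first line gains one power of $t$
for each derivative given up. In particular $\cD_{N-2}^{1/2}$ is integrable in
time, and the second line closes the argument. This is done in Section
\ref{sec:proof}.

Several ingredients are borrowed. Estimates for $\dot\bu$ and $\dot\theta$ with time
weights vanishing at $t=0$ go back to Hoff \cite{Hoff1,Hoff2}; see Suen and Hoff
\cite{Suen-Hoff} for resistive MHD. Estimating time derivatives first and then using
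elliptic regularity is the method of Matsumura and Nishida \cite{MN}. The operator
$\cA$ is a case of the force operator of ideal MHD \cite{BFKK}. It acts on the
Lagrangian displacement in Tan and Wang \cite{Tan-Wang}, who also couple a bounded
high-order energy with a decaying low-order one, following Guo and Tice
\cite{Guo-Tice}. The good behavior of $\nabla u_1$ and the splitting \eqref{split}
below come from Wu and Zhu \cite{Wu-Zhu}. Versions of the total pressure are used in
\cite{Wu-Zhu,Zhu,LLWX,QSWX}. Finally, the weights in $\cE$, the induction on the
power of $t$, and the use of the square root of the dissipation of order $N-2$ follow
\cite{QSWX}, where $E_m$ and $\cD_m$ denote different functionals. What we add is the
choice \eqref{ED} and the two lemmas, \ref{lem:elliptic} and \ref{lem:wave}, that it
makes possible.

\section{Preliminaries}

\begin{lemma}\label{lem:product}
Let $k\geq2$ and $0\leq j\leq k$ be integers, and let $|\alpha|=j+1$. Then
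\begin{align}
\|fg\|_j&\lesssim\|f\|_k\|g\|_j,\label{product}\\
\|[\partial^\alpha,f]g\|_0&\lesssim\|\nabla f\|_k\|g\|_j,\label{comm}\\
|\langle f,g\rangle_k|&\lesssim\|f\|_{k+1}\|g\|_{k-1}.\label{dual}
\end{align}
\end{lemma}

\begin{proof}
The space $H^k(\mathbb T^2)$ is an algebra embedded in $L^\infty$. This gives
\eqref{product} for $j=k$ and $j=0$, and interpolation gives the other cases.
Commuting one derivative at a time, we write $[\partial^\alpha,f]g$ as a sum of terms
$\partial^\beta(\partial_if\,\partial^\gamma g)$ with $|\beta|+|\gamma|=j$. Thus
\eqref{comm} follows from \eqref{product}. Plancherel's theorem gives \eqref{dual}.
\end{proof}

\begin{lemma}\label{lem:material}
For $m\geq2$ and smooth $\bu,f,g$,
\begin{gather}
\|[D_t,\nabla]f\|_m\lesssim\|\nabla\bu\|_m\|\nabla f\|_m,\label{Dt1}\\
\|[D_t,\nabla^2]f\|_m\lesssim\|\nabla\bu\|_m\|\nabla f\|_{m+1}
 +\|\nabla\bu\|_{m+1}\|\nabla f\|_m,\label{Dt2}\\
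\ddt\langle f,g\rangle_m=\langle\dot f,g\rangle_m+\langle f,\dot g\rangle_m
 +O\big(\|\nabla\bu\|_m\|f\|_m\|g\|_m\big).\label{leibniz}
\end{gather}
\end{lemma}

\begin{proof}
The first two bounds follow from $[D_t,\partial_i]f=-\partial_i\bu\cdot\nabla f$ and
\eqref{product}. The error in \eqref{leibniz} equals
\[
\sum_{|\alpha|\leq m}\int\Big(d\,\partial^\alpha f\,\partial^\alpha g
-\partial^\alpha g\,[\partial^\alpha,\bu\cdot\nabla]f
-\partial^\alpha f\,[\partial^\alpha,\bu\cdot\nabla]g\Big),
\]
which we bound by \eqref{comm} with $k=m$.
\end{proof}

After multiplication of its four equations by $R\Theta/\rho$, $1$, $1/\Theta$ and
$1$, the system \eqref{sys} is symmetric hyperbolic--parabolic. It propagates the
constraint, because $D_t\dv\bh=-d\dv\bh$. We quote the classical local theory for
such systems \cite{VH,Kawashima}, whose proof by energy estimates is the same on the
torus as in the whole space.

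\begin{lemma}\label{lem:local}
Let $k\geq4$ be an integer, and let $U_0\in H^k$ satisfy $\dv\bh_0=0$ and
$|a_0|,|\theta_0|\leq\frac12$. Then \eqref{sys} has a solution
$U\in C([0,T_0];H^k)$ with $\rho,\Theta>0$ and
$\nabla\bu,\nabla\theta\in L^2(0,T_0;H^k)$. The time $T_0>0$ depends on the data only
through an upper bound for $\|U_0\|_k$. Solutions in $L^\infty(0,T;H^4)$ with
$\rho,\Theta>0$ are determined by their initial data.
\end{lemma}

\section{A priori estimates}\label{sec:apriori}

In this section $N\geq4$, and $U\in C([0,T];H^{N+4})$ is a solution of \eqref{sys}
with $\int(\bh_0)_1=0$ and
\begin{equation}\label{small}
\sup_{0\leq t\leq T}\|U\|_N\leq\delta\leq\delta_0 .
\end{equation}
Here $\delta_0\leq1$ is a small constant, chosen in particular so that
$|a|,|\theta|\leq\frac12$. The extra regularity only serves to justify the
computations.

We use the following consequences of \eqref{product} without further comment.
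Multiplication by a component of $U$, or by $P-R$, has norm $O(\delta)$ on $H^j$ for
$j\leq N$. The same holds for a component of $\nabla U$ when $j\leq N-1$. Hence
\[
\|\rho f\|_j\approx\|f\|_j,\qquad \|S\|_j\lesssim\delta\|\nabla\bu\|_j
\qquad(j\leq N),
\]
where for $j=N$ we differentiate $\mathcal Q(\bu)$ once before using \eqref{product}.

\subsection{Basic conservation laws}
The integrals of $\rho$, $\rho\bu$, $\bH$ and
$c_\nu\rho\Theta+\frac12\rho|\bu|^2+\frac12|\bH|^2$ are conserved by \eqref{mhd}.
Equivalently,
\[
\int a,\qquad\int\rho\bu,\qquad\int\bh,\qquad
\int\Big(c_\nu\rho\theta+\frac12\rho|\bu|^2+\frac12|\bh|^2\Big)
\]
are constant in time. It follows that
\begin{equation}\label{mean}
\Big|\int U\Big|\lesssim\|U_0\|_N+\delta^2 .
\end{equation}
Moreover $\int h_1=0$ and $\nabla h_1=(-\partial_2h_2,\partial_2h_1)$. Poincar\'e's
inequality, on $\mathbb T^2$ and in the variable $x_2$ respectively, gives
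\begin{equation}\label{poincare}
\|h_1\|_{j+1}\lesssim\|\partial_2\bh\|_j,\qquad
\|\partial_2f\|_j\lesssim\|\partial_2^2f\|_j\qquad(j\geq0).
\end{equation}

\subsection{The dissipation for the density, the magnetic field and the pressure}

\begin{lemma}\label{lem:elliptic}
For $2\leq m\leq N-1$,
\begin{align}
\|\partial_2a,\partial_2\bh,\nabla q,\Phi\|_m^2+\|h_1,\nabla\theta\|_{m+1}^2
 &\lesssim E_m,\label{ellE}\\
\|\partial_2^2a,\partial_2^2\bh\|_{m-1}^2+\|\nabla\bu,\nabla q,\Phi\|_m^2
 +\|\partial_2\bu,\nabla\theta\|_{m+1}^2&\lesssim\cD_m .\label{ellD}
\end{align}
In particular, $E_{m-1}\lesssim\cD_m$.
\end{lemma}

\begin{proof}
Write the momentum equation as
\begin{equation}\label{helmholtz}
\nabla q-\partial_2\bh=L\bu-\rho\dot\bu+\bh\cdot\nabla\bh .
\end{equation}
The two terms on the left are orthogonal in every $H^j$, since $\dv\bh=0$. For the
nonlinear term we have
\begin{gather*}
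\bh\cdot\nabla\bh=h_1\partial_1\bh+h_2\partial_2\bh,\qquad
\dv(\bh\cdot\nabla\bh)=2\,\partial_2\bh\cdot\nabla h_2,\\
\partial_2(\bh\cdot\nabla\bh)=\partial_2\bh\cdot\nabla\bh
 +h_1\partial_1\partial_2\bh+h_2\partial_2^2\bh .
\end{gather*}
Since $\|h_1\partial_1\partial_2\bh\|_{m-1}\lesssim\delta\|h_1\|_m$, these identities
and \eqref{poincare} show that
\begin{equation}\label{tension}
\begin{gathered}
\|\bh\cdot\nabla\bh\|_j\lesssim\delta\|\partial_2\bh\|_j\quad(j\leq m),\\
\|\dv(\bh\cdot\nabla\bh),\partial_2(\bh\cdot\nabla\bh)\|_{m-1}
\lesssim\delta\|\partial_2^2\bh\|_{m-1}.
\end{gathered}
\end{equation}
Taking the $H^m$ norm of \eqref{helmholtz} and absorbing the last term, we get
$\|\nabla q,\partial_2\bh\|_m^2\lesssim E_m$. By \eqref{poincare}, also
$\|h_1\|_{m+1}^2\lesssim E_m$.

Next, $\|\partial_2\bu\|_{m+1}^2\lesssim\cD_m$ by \eqref{d2u}. We take the $H^{m-1}$
norm of the $x_2$-derivative of \eqref{helmholtz}, of its divergence, and of
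\eqref{helmholtz} itself. By \eqref{tension}, and by orthogonality in the first line,
\begin{align*}
\|\partial_2^2\bh\|_{m-1}
 &\lesssim\|\partial_2\bu\|_{m+1}+\|\dot\bu\|_m+\delta\|\partial_2^2\bh\|_{m-1},\\
\|\nabla q\|_m\lesssim\|\Delta q\|_{m-1}
 &\lesssim\|d\|_{m+1}+\|\dot\bu\|_m+\delta\|\partial_2^2\bh\|_{m-1},\\
\|\nabla\bu\|_m\lesssim\|L\bu\|_{m-1}
 &\lesssim\|\nabla q,\partial_2\bh,\dot\bu\|_{m-1}.
\end{align*}
Read in this order and combined with \eqref{poincare}, these lines bound their left
sides by $C\cD_m^{1/2}$.

The temperature equation gives
\[
\|\nabla\theta\|_{m+1}^2\lesssim\|\Delta\theta\|_m^2
\lesssim\|\dot\theta,\nabla\bu\|_m^2\lesssim\min\{E_m,\cD_m\},
\]
and both bounds for $\Phi$ follow from \eqref{Phi}. Finally, the second component of
\eqref{Phi} reads $R\partial_2a=\Phi_2-\bH\cdot\partial_2\bh-R\theta\partial_2a$. We
estimate this identity in $H^m$ and its $x_2$-derivative in $H^{m-1}$. Using
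\eqref{poincare} and absorbing the last term, we find
\[
\|\partial_2a\|_m\lesssim\|\Phi,\partial_2\bh\|_m,\qquad
\|\partial_2^2a\|_{m-1}\lesssim\|\Phi\|_m+\|\partial_2^2\bh\|_{m-1}.\qedhere
\]
\end{proof}

\subsection{Energy estimates for the material derivatives}

\begin{lemma}\label{lem:wave}
For $2\leq m\leq N-1$ there is a functional $F_m\approx E_m$ such that
\begin{equation}\label{wave}
\ddt F_m+c\cD_m\leq CE_m^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $X=E_m^{1/2}$, $Y=\cD_m^{1/2}$ and $\cR=\delta Y^2+X^2Y+X^4$. All error terms will
be $O(\cR)$. We use Lemma \ref{lem:elliptic} throughout. In particular
$\|\nabla\bu\|_m\lesssim\min\{X,Y\}$, so \eqref{Dt1} and \eqref{Dt2} give
\begin{equation}\label{commutators}
\big\|[D_t,\nabla]\bu,\ [D_t,\nabla^2]\bu,\ [D_t,\nabla]q,\ [D_t,\Delta]\theta\big\|_m
\lesssim XY .
\end{equation}

\textbf{Step 1. The wave system.}
The induction equation reads
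\[
\dot\bh=\nabla^\perp u_1+\mathbf g,\qquad
\mathbf g=h_1\partial_1\bu+h_2\partial_2\bu-\bh d .
\]
Since $\|h_1,\nabla\bu\|_{m+1}\lesssim X$ and $\|\partial_2\bu,d\|_{m+1}\lesssim Y$,
\begin{equation}\label{g}
\|\mathbf g\|_{m+1}\lesssim X^2+\delta Y,\qquad \|\dot\bh\|_{m+1}\lesssim X^2+Y .
\end{equation}
From $\dot P=R\rho\dot\theta-Pd$, $\dot q=\dot P+\bH\cdot\dot\bh$ and $\dv\bh=0$, we
obtain
\begin{align*}
\dot q&=R\dot\theta-Rd-\partial_1u_1+f_0,
 &f_0&=Ra\dot\theta-(P-R)d+g_2+\bh\cdot\dot\bh,\\
\bH\cdot\nabla\dot\bh&=\partial_2\nabla^\perp u_1+\partial_2\mathbf f_1
 +\partial_1(h_1\dot\bh),
 &\mathbf f_1&=\mathbf g+h_2\dot\bh .
\end{align*}
The induction equation also gives the classical frozen-in identity
\[
D_t(\bH\cdot\nabla f)=\bH\cdot\nabla\dot f+(\dot\bh-\bH\cdot\nabla\bu)\cdot\nabla f
=\bH\cdot\nabla\dot f-d\,\bH\cdot\nabla f .
\]
Set $\bw=\rho\dot\bu$ and $z=\rho\dot\theta$, and apply $D_t$ to the second and third
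equations of \eqref{sys}. In view of \eqref{A}, we arrive at the nonlinear form of
\eqref{linear}:
\begin{equation}\label{wavesys}
\dot\bw=L\dot\bu+\cA\bu-R\nabla\dot\theta+\mathbf f,\qquad
c_\nu\dot z=\kappa\Delta\dot\theta-R\dv\dot\bu+f_3,
\end{equation}
where $\mathbf f=-\nabla f_0+\partial_2\mathbf f_1+\mathbf f_2$ and
\begin{align*}
\mathbf f_2&=\partial_1(h_1\dot\bh)-d\,\bH\cdot\nabla\bh+[D_t,L]\bu-[D_t,\nabla]q,\\
f_3&=\dot S+\kappa[D_t,\Delta]\theta-R[D_t,\dv]\bu .
\end{align*}

\textbf{Step 2. The source terms.}
By \eqref{g}, \eqref{commutators} and \eqref{tension},
\[
\|f_0,\mathbf f_1\|_{m+1}\lesssim X^2+\delta Y,\qquad
\|\mathbf f_2\|_m\lesssim X(X^2+Y).
\]
The function $S$ is a quadratic form in $(\nabla\bu,P-R)$. This pair is $O(\delta)$ in
$H^m$, and its material derivative is $O(Y)$ in $H^m$ by \eqref{Dt1} and the formula
for $\dot P$. Hence $\|f_3\|_m\lesssim\delta Y+XY$.

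Both $\bv=\bw$ and $\bv=\Delta\bu$ satisfy $\|\bv\|_m\lesssim X$ and
$\|\dv\bv,\partial_2\bv\|_{m-1}\lesssim Y$. Integration by parts gives
\[
\langle\mathbf f,\bv\rangle_m=\langle f_0,\dv\bv\rangle_m
-\langle\mathbf f_1,\partial_2\bv\rangle_m+\langle\mathbf f_2,\bv\rangle_m .
\]
We apply \eqref{dual} to the first two terms. Since also
$\|z\|_m\lesssim\min\{X,Y\}$, we conclude that
\begin{equation}\label{sources}
|\langle\mathbf f,\bw\rangle_m|+|\langle\mathbf f,\Delta\bu\rangle_m|
+|\langle f_3,z\rangle_m|\lesssim\cR .
\end{equation}

\textbf{Step 3. The two multipliers.}
Define
\begin{align*}
I&=\tfrac12\big(\|\bw\|_m^2+c_\nu\|z\|_m^2+R\|d\|_m^2+\|\nabla u_1\|_m^2\big),\\
J&=\tfrac12\langle L\bu,\Delta\bu\rangle_m-\langle\bw,\Delta\bu\rangle_m .
\end{align*}
Every factor here is $O(X)$ in $H^m$. By \eqref{leibniz} and \eqref{commutators}, we
may differentiate $I$ and $J$ as if $D_t$ were $\partial_t$, with an error $O(X^2Y)$:
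\begin{align*}
\ddt I&=\langle\dot\bw,\bw\rangle_m+c_\nu\langle\dot z,z\rangle_m
 -\langle\cA\bu,\dot\bu\rangle_m+O(\cR),\\
\ddt J&=\langle L\dot\bu-\dot\bw,\Delta\bu\rangle_m
 +\langle\nabla\bw,\nabla\dot\bu\rangle_m+O(\cR).
\end{align*}
Insert \eqref{wavesys} and use \eqref{sources}. The linear terms on the right of
\eqref{wavesys} are $O(Y)$ in $H^{m-1}$, and
$\|\bw-\dot\bu,z-\dot\theta\|_{m+1}\lesssim\delta Y$. By \eqref{dual}, we can then
replace $(\bw,z)$ with $(\dot\bu,\dot\theta)$ at a cost $O(\delta Y^2)$. In the first
identity the terms with $\cA\bu$ cancel, and so do the two terms coupling $\dot\bu$ to
$\dot\theta$. We are left with
\begin{align*}
\ddt I+\mu\|\nabla\dot\bu\|_m^2+(\mu+\lambda)\|\dv\dot\bu\|_m^2
 +\kappa\|\nabla\dot\theta\|_m^2&=O(\cR),\\
\ddt J+R\|\nabla d\|_m^2+\|\Delta u_1\|_m^2-\|\nabla\dot\bu\|_m^2
 -R\langle\nabla\dot\theta,\nabla d\rangle_m&=O(\cR).
\end{align*}
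Let $F_m=KI+J$, where $K$ is a large constant independent of $\delta$. Since
$\langle L\bu,\Delta\bu\rangle_m\geq\mu\|\Delta\bu\|_m^2$ and
$\|\Delta\bu\|_m\approx\|\nabla\bu\|_{m+1}$, Young's inequality gives
$F_m\approx E_m$ and
\begin{equation}\label{almost}
\ddt F_m+c\|\nabla\dot\bu,\nabla\dot\theta,\nabla d,\Delta u_1\|_m^2\leq C\cR .
\end{equation}
Integrating \eqref{sys} over $\mathbb T^2$ gives $\int\rho\dot\bu=0$ and
$c_\nu\int\rho\dot\theta=\int S$. So the means of $\dot\bu$ and $\dot\theta$ are
$O(\delta Y)$, while $d$ and $\nabla u_1$ have mean zero. By Poincar\'e's inequality,
the squared norm in \eqref{almost} is therefore at least $cY^2$. For small
$\delta_0$, Young's inequality applied to $X^2Y$ now yields \eqref{wave}.
\end{proof}

\subsection{The highest-order energy estimate}
Write $f^\alpha=\partial^\alpha f$, and let $\cE=\sum_{|\alpha|=N}\cE_\alpha$ with
\[
\cE_\alpha=\frac12\int\Big(\frac{R\Theta}{\rho}|a^\alpha|^2+\rho|\bu^\alpha|^2
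+c_\nu\rho|\theta^\alpha|^2+|\bh^\alpha|^2\Big)\approx\|U^\alpha\|_0^2 .
\]

\begin{lemma}\label{lem:top}
We have
\begin{equation}\label{top}
\ddt\cE+c\|\nabla\bu,\nabla\theta\|_N^2
\leq C\big(\delta E_{N-1}+\delta^2\cD_{N-2}^{1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $|\alpha|=N$. Applying $\partial^\alpha$ to \eqref{sys} gives
\begin{align*}
D_ta^\alpha+\rho d^\alpha&=r_1,\\
\rho D_t\bu^\alpha-L\bu^\alpha
 +\nabla\big(R\Theta a^\alpha+R\rho\theta^\alpha+\bH\cdot\bh^\alpha+r_0\big)
 -\bH\cdot\nabla\bh^\alpha&=r_2,\\
c_\nu\rho D_t\theta^\alpha-\kappa\Delta\theta^\alpha+R\rho d^\alpha&=r_3,\\
D_t\bh^\alpha+\bH d^\alpha-\bH\cdot\nabla\bu^\alpha&=r_4,
\end{align*}
where
\begin{align*}
r_0&=\sum_{0<\beta<\alpha}\binom\alpha\beta
 \Big(Ra^\beta\theta^{\alpha-\beta}+\frac12\bh^\beta\cdot\bh^{\alpha-\beta}\Big),\\
r_1&=-[\partial^\alpha,\bu\cdot\nabla]a-[\partial^\alpha,a]d,\\
r_2&=-\rho[\partial^\alpha,\bu\cdot\nabla]\bu-[\partial^\alpha,a]\dot\bu
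 +[\partial^\alpha,\bh\cdot\nabla]\bh,\\
r_3&=-c_\nu\rho[\partial^\alpha,\bu\cdot\nabla]\theta
 -c_\nu[\partial^\alpha,a]\dot\theta+S^\alpha+Rad^\alpha,\\
r_4&=-[\partial^\alpha,\bu\cdot\nabla]\bh-[\partial^\alpha,\bh]d
 +[\partial^\alpha,\bh\cdot\nabla]\bu .
\end{align*}
Test these equations with
$(R\Theta a^\alpha/\rho,\bu^\alpha,\theta^\alpha,\bh^\alpha)$ and use
$\ddt\int f=\int(\dot f+fd)$. The three terms with $d^\alpha$ on the left cancel the
gradient term, apart from $r_0$. The two terms with $\bH\cdot\nabla$ cancel each
other. Thus
\begin{equation}\label{identity}
\begin{aligned}
&\ddt\cE_\alpha+\mu\|\nabla\bu^\alpha\|_0^2+(\mu+\lambda)\|d^\alpha\|_0^2
 +\kappa\|\nabla\theta^\alpha\|_0^2\\
&\quad=\int\Big(\frac{R(\dot\theta+2\Theta d)}{2\rho}|a^\alpha|^2
 +\frac d2|\bh^\alpha|^2+r_0d^\alpha\Big)\\
&\qquad+\int\Big(\frac{R\Theta}\rho r_1a^\alpha+r_2\cdot\bu^\alpha+r_3\theta^\alpha
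 +r_4\cdot\bh^\alpha\Big).
\end{aligned}
\end{equation}
Now put $X=E_{N-1}^{1/2}$ and $Y=\cD_{N-2}^{1/2}$. By \eqref{ED} and \eqref{ellE},
\[
\|\nabla\bu\|_N+\|\dot\bu,\dot\theta,\partial_2a,\partial_2\bh,\nabla h_1\|_{N-1}
\lesssim X,\qquad
\|\dot\theta,d,\nabla u_1,\partial_2\bu\|_{N-1}\lesssim Y .
\]
In each product in $r_0$ and $\nabla r_0$, both factors carry at most $N$ derivatives.
One of them carries at most $\lfloor(N+1)/2\rfloor\leq N-2$, and so is $O(\delta)$ in
$L^\infty$. Hence $\|r_0\|_1\lesssim\delta^2$ and
$|\int r_0d^\alpha|\leq\|r_0\|_1\|d\|_{N-1}\lesssim\delta^2Y$. As $\dot\theta$ and $d$
are $O(Y)$ in $L^\infty$, the first integral in \eqref{identity} is $O(\delta^2Y)$.

For the second integral we use \eqref{comm} with $j=k=N-1$. Applied to the two terms
of $\bv\cdot\nabla=v_1\partial_1+v_2\partial_2$, it gives
\begin{equation}\label{split}
\|[\partial^\alpha,\bv\cdot\nabla]f\|_0\lesssim
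\|\nabla v_1\|_{N-1}\|\partial_1f\|_{N-1}+\|\nabla v_2\|_{N-1}\|\partial_2f\|_{N-1}.
\end{equation}
The right side is $O(\delta Y+X^2)$ for $(\bv,f)=(\bu,a)$, $(\bu,\bh)$, $(\bh,\bu)$.
It is $O(\delta X)$ for $(\bv,f)=(\bu,\bu)$, $(\bu,\theta)$, $(\bh,\bh)$. The other
commutators are bounded directly by \eqref{comm}, and
$\|S^\alpha,ad^\alpha\|_0\lesssim\delta X$. Therefore
\[
\|r_1,r_4\|_0\lesssim\delta Y+X^2,\qquad\|r_2,r_3\|_0\lesssim\delta X .
\]
Since $\|a^\alpha,\bh^\alpha\|_0\leq\delta$ and
$\|\bu^\alpha,\theta^\alpha\|_0\lesssim X$, the second integral is
$O(\delta^2Y+\delta X^2)$. Summing over $|\alpha|=N$ and using Poincar\'e's inequality
on the left, we obtain \eqref{top}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Let $U\in C([0,T];H^{N+4})$ solve \eqref{sys} with data satisfying \eqref{data}. We
make the bootstrap assumption
\begin{equation}\label{ansatz}
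M=M(T):=\Big(\sup_{0\leq t\leq T}\|U\|_N^2+\int_0^TE_{N-1}\dt\Big)^{1/2}\leq\delta_0 .
\end{equation}
The results of Section \ref{sec:apriori} then hold with $\delta=M$.

\subsection{Decay estimates}

\begin{lemma}\label{lem:decay}
Under \eqref{ansatz}, we have $\int_0^T\cD_{N-2}\dt\lesssim\|U_0\|_N^2$ and
\begin{equation}\label{ladder}
\sup_{0\leq t\leq T}t^{N-m}E_m+\int_0^Tt^{N-m}\cD_m\dt\lesssim M^2
\qquad(2\leq m\leq N-1).
\end{equation}
\end{lemma}

\begin{proof}
The right side of \eqref{wave} is at most $CE_{N-1}F_m$, and
$\int_0^TE_{N-1}\dt\leq1$. Gronwall's inequality with $m=N-2\geq2$ gives
$\int_0^T\cD_{N-2}\dt\lesssim E_{N-2}(0)$. By the equations for $\dot\bu$ and
$\dot\theta$ in \eqref{sys}, $E_{N-2}(0)\lesssim\|U_0\|_N^2$.

If we first multiply \eqref{wave} by $t^{N-m}$, the same argument gives
\[
\sup_{0\leq t\leq T}t^{N-m}E_m+\int_0^Tt^{N-m}\cD_m\dt
\lesssim\int_0^Tt^{N-m-1}E_m\dt .
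\]
For $m=N-1$ the right side is at most $M^2$. For $m<N-1$ it is at most
$C\int_0^Tt^{N-m-1}\cD_{m+1}\dt$, by Lemma \ref{lem:elliptic}. So \eqref{ladder}
follows by downward induction on $m$.
\end{proof}

\subsection{Uniform boundedness of the highest-order energy}

\begin{proposition}\label{prop}
If $\delta_0$ is small enough, then \eqref{ansatz} implies $M\leq C_*\epsilon$, with
$C_*\geq1$ independent of $T$. Moreover, \eqref{bound} and \eqref{decay} hold on
$[0,T]$.
\end{proposition}

\begin{proof}
By the Cauchy--Schwarz inequality and Lemma \ref{lem:decay},
\[
\int_0^T\cD_{N-2}^{1/2}\dt\lesssim\Big(\int_0^T(1+t^2)\cD_{N-2}\dt\Big)^{1/2}\lesssim M .
\]
Integrating \eqref{top} in time, we obtain
\[
\sup_{0\leq t\leq T}\cE+\int_0^T\|\nabla\bu\|_N^2\dt\lesssim\epsilon^2+M^3 .
\]
Poincar\'e's inequality and \eqref{mean} give $\|U\|_N^2\lesssim\cE+\epsilon^2+M^4$.
Also $E_{N-1}\leq\cD_{N-2}+\|\nabla\bu\|_N^2$ by definition, and
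$\int_0^T\cD_{N-2}\dt\lesssim\epsilon^2$. Altogether $M^2\lesssim\epsilon^2+M^3$, so
$M\leq C_*\epsilon$ for small $\delta_0$. This contains \eqref{bound}.

To prove \eqref{decay} with $s=1$, take $m=N-l-1$, so that $N-m=l+1$. By Lemma
\ref{lem:elliptic}, the squared norm under the supremum is $O(E_m)$, and those under
the integral are $O(\cD_m)$. Thus \eqref{ladder} gives the estimate for $t\geq1$. For
$t\leq1$ the weights are bounded. The former norm is $O(\|U\|_N^2)$ and, by
\eqref{ellE}, the latter ones are $O(\|U\|_N^2+E_{N-1})$. So this range also
contributes $O(M^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Choose $\epsilon_0$ with $C_*\epsilon_0<\delta_0$.

Suppose first that $U_0$ is smooth. Let $k=N+4$, and let $U\in C([0,T^*);H^k)$ be the
maximal solution given by Lemma \ref{lem:local}. The function $M(T)$ is continuous and
$M(0)\leq\epsilon$. Proposition \ref{prop} therefore gives $M(T)\leq C_*\epsilon$ for
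all $T<T^*$.

The higher regularity persists for the usual reason. The $H^4$ bound controls
$U,\nabla U,\dot\bu,\dot\theta$ in $L^\infty$. We use \eqref{identity} with
$|\alpha|=k$, justified by mollification, together with Moser's inequalities
\cite[Chapter 2]{Majda}:
\begin{gather*}
\|fg\|_j\lesssim\|f\|_{L^\infty}\|g\|_j+\|f\|_j\|g\|_{L^\infty},\qquad
\|\rho^{-1}-1\|_j\lesssim\|a\|_j,\\
\|[\partial^\alpha,f]g\|_0\lesssim\|\nabla f\|_{L^\infty}\|g\|_{k-1}
 +\|f\|_k\|g\|_{L^\infty}.
\end{gather*}
They give $\|r_0\|_0\lesssim\|U\|_k$ and
$\|r_1,r_2,r_3,r_4\|_0\lesssim\|U,\nabla\bu,\nabla\theta\|_k$. By Young's inequality,
$y=\sum_{|\alpha|=k}\cE_\alpha$ satisfies $y'\lesssim\|U\|_k^2\lesssim1+y$. Hence
$\|U\|_k$ is bounded on bounded time intervals. It follows that $T^*=\infty$, and
\eqref{bound} and \eqref{decay} hold.

For general $U_0$, the Fourier truncations $U_0^n$ are smooth and satisfy
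\eqref{data}. The corresponding solutions $U^n$ obey \eqref{bound} and \eqref{decay}
uniformly in $n$, and $\partial_tU^n$ is bounded in $L^\infty(0,\infty;H^{N-2})$. By
the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];H^{N-1})$ for every
$T$. The limit $U$ solves \eqref{sys} with data $U_0$. It satisfies \eqref{bound} and
\eqref{decay} by weak lower semicontinuity and Fatou's lemma.

By Lemma \ref{lem:local}, $U$ is unique. For every $t_0\geq0$ it agrees on
$[t_0,t_0+T_0]$ with the local $H^N$ solution starting from $U(t_0)$, and $T_0$ is
independent of $t_0$. Thus $U\in C([0,\infty);H^N)$.
\end{proof}

\end{document}
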